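\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathfrak M}

\title{Resilience of gapped spin chains to topological frustration\\ and its breakdown at inverse-square interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Closing a chain into a ring with an odd number of sites can close its gap and destroy its order.
Mari\'c, Franchini, Kui\'c and Giampaolo found no such effect in three solvable models with symmetry protected topological order, and conjectured that this holds throughout one dimension.
We prove the conjecture for spin chains and determine the decay exponent at which it stops being true.
For every translation-invariant interaction with a finite first moment, including couplings $r^{-\alpha}$ with $\alpha>2$, a uniform gap above a unique ground state on the even rings implies the same on the odd rings.
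The gap, the excitation spectrum and the string order have limits that do not depend on the parity of the length.
At $\alpha=2$ the conjecture fails: we construct a chain whose even rings have the cluster state as their unique gapped ground state, while all its large odd rings are degenerate and lose the string order.
\end{abstract}

\section{Introduction}

A phase of matter is a property of a large system, and one does not expect it to change when a single site is added.
Antiferromagnetic rings show that this expectation needs care.
Under frustrated boundary conditions (FBCs), i.e.\ on a periodic chain of odd length, a N\'eel pattern must contain a domain wall.
The wall delocalizes, closes the gap, adds to the entanglement and suppresses the correlations between distant spins~\cite{Dong,GRF,Odd}.
These effects are known as topological frustration; see Ref.~\cite{Review} for a review.

Ref.~\cite{MFKG} asked whether symmetry protected topological (SPT) order is equally fragile.
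Its authors examined the exact solutions of the Cluster-Ising, AKLT and Kitaev chains and found that, in the topological phases, the gap and the bulk correlations survive FBCs.
They conjectured that FBCs leave every one-dimensional SPT phase unaffected.

Other evidence also comes from models with special structure.
Parent Hamiltonians of normal matrix product states are gapped on rings of either parity~\cite{AKLT,FNW,RMS}, and so are weak perturbations of the AKLT chain~\cite{Yarotsky}.
For the spin-$1$ Heisenberg chain the gap has recently been established on even rings~\cite{OpenAI}, by means of a self-adjoint spatial transfer operator; see Ref.~\cite{Grover} for extensions.
With the same operator, Tasaki proved that this chain has a unique translation-invariant ground state~\cite{Tasaki}, which is the closest precedent for a part of our result.
For general chains, a gap is known to limit the entanglement of the ground state~\cite{Matsui,DFC,KS}.
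That does not settle the conjecture, since an odd ring might prefer a different state altogether.
(A recent preprint on low-energy states of spin chains~\cite{Local} may be related; its text was not available to us.)

In this paper we treat arbitrary translation-invariant spin chains.
In Sec.~\ref{sec:general} we assume only that the interaction has a finite first moment and that the even rings have a unique, uniformly gapped ground state.
This is what it means for the unfrustrated system to be in an SPT phase, trivial or not.
We prove that the odd rings then have the same energy, gap, spectrum and correlations, local and non-local.
The main tool is a lemma stating that copies of any ground state, gapped or not, can be cut and rejoined at an arbitrarily small cost in energy.

In Sec.~\ref{sec:square} we turn to two-site couplings that decay as $r^{-2}$, for which the first moment may diverge logarithmically.
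We exhibit a chain in which FBCs destroy the cluster phase.
The conjecture therefore holds for the class of interactions bounded by $r^{-\alpha}$ exactly when $\alpha>2$.
The lemmas of Sec.~\ref{sec:general} are proved in the Supplementary Information.

\section{Chains with a finite first moment}\label{sec:general}

\subsection{The Model}

Each site carries a spin of finite dimension $d\ge2$.
Let $\A$ be the algebra of quasi-local operators on the infinite chain and $\theta$ the translation by one site.
An interaction is a sequence of Hermitian operators $\varphi_r$, $r\ge0$, with $\varphi_r$ acting on the sites $0,\dots,r$.
On a ring of $N$ sites the Hamiltonian is
\begin{equation}\label{HN}
H_N=\sum_{j=1}^N\ \sum_{0\le r<N/2}\theta^j(\varphi_r),
\end{equation}
so that two spins interact through their shortest distance.
In this section we assume
\begin{equation}\label{J}
J=\sum_{r\ge0}(r+1)\|\varphi_r\|<\infty .
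\end{equation}
There is no restriction on the number of spins in a term.

We denote by $E_N$ the lowest eigenvalue of $H_N$, by $\Sigma_N$ the spectrum of $H_N-E_N$, and by $\Delta_N$ the difference between the two lowest eigenvalues counted with multiplicity.
Thus $\Delta_N>0$ includes uniqueness of the ground state, and in that case $\langle\cdot\rangle_N$ is the ground state expectation.
The energy per site is $e=\lim E_N/N$.
For local $A$ we put $\delta(A)=\sum_{j,r}[\theta^j(\varphi_r),A]$.
A state $\rho$ of the infinite chain is a ground state if $\rho(A^\dagger\delta(A))\ge0$ for all local $A$.

\begin{theorem}\label{thm1}
Assume \eqref{J}, and let $\Delta_N\ge\gamma>0$ for all large even $N$.
Then the infinite chain has exactly one translation-invariant ground state $\omega$, and the following hold as $N\to\infty$ through \emph{all} integers.
\begin{itemize}
\item[(a)] $E_N-Ne\to0$.
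\item[(b)] $\Delta_N$ converges to a limit not smaller than $\gamma$, and $\operatorname{dist}(E,\Sigma_N)$ converges for every real $E$.
\item[(c)] Whenever $N-L\to\infty$,
\[
\sup\big\{|\langle O\rangle_N-\omega(O)|:\ \|O\|\le1,\ O\text{ acts on $L$ consecutive sites}\big\}\to0 .
\]
\end{itemize}
\end{theorem}

Statement (c) is convergence in trace norm on arcs that may cover almost the whole ring.
It includes string operators of length proportional to $N$, correlations between antipodal spins, and the entanglement spectrum of half of the ring.
In particular it excludes the factor $1-2r/N$ that marks the correlations of frustrated rings~\cite{Dong,MFKG}.

Adding to \eqref{HN} the terms with $N/2\le r<N$ changes it in norm by at most $N\sum_{r\ge N/2}\|\varphi_r\|\to0$.
Such a change moves the eigenvalues, and a gapped ground state, by $o(1)$.
It is therefore enough to prove the theorem with all terms $r<N$ included, and we adopt this convention for its proof.
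The excess energy $F_N=E_N-Ne$ then satisfies $|F_N|\le2J$ (Sec.~\ref{si:facts}).

\subsection{Cutting and rejoining}

Let $W$ be the sum of the terms that cross the bond $(0,1)$, so that $\|W\|\le J$.
Take $k$ copies of the infinite chain, and let $W^{ii'}$ be $W$ acting on the left half of copy $i$ and the right half of copy $i'$.
Exchanging the right halves according to a permutation $p$ changes the Hamiltonian by
\[
V_p=\sum_{i}\big(W^{i\,p(i)}-W^{ii}\big).
\]
We keep the symbol $\delta$ for the commutator with the Hamiltonian of the $k$ uncoupled copies.

\begin{lemma}\label{lem:join}
Let $\rho$ be any ground state, $p$ a permutation and $\epsilon>0$.
There is a local operator $X\in\A^{\otimes k}$ such that, with $Y=\delta(X)+V_pX$,
\[
\rho^{\otimes k}(X^\dagger X)=1,\qquad \rho^{\otimes k}(Y^\dagger Y)<\epsilon^2 .
\]
\end{lemma}

Rejoining copies across a cut is familiar from the replica method~\cite{CC}.
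The proof rests on the equivalence of commuting and tensor product descriptions of hyperfinite algebras, which is also used in connection with Tsirelson's problem~\cite{SW}.

Since $X$ is local, it can be applied in other geometries.
Consider a union of rings, or the infinite chain in the representation of a ground state, with Hamiltonian $H$ and $k$ marked bonds.
Cut these bonds and join the left side of mark $i$ to the right side of mark $p(i)$.
This gives a new Hamiltonian $H^p$ on the same Hilbert space.
Place $X$ with its $i$-th copy around the $i$-th mark.
Let the ring lengths and the distances between marks diverge, and let $\Psi$ be normalized eigenvectors, $H\Psi=E\Psi$, whose joint state around the marks converges to $\rho^{\otimes k}$.
Then (Sec.~\ref{si:transfer})
\begin{equation}\label{transfer}
\|X\Psi\|^2\to1,\qquad \limsup\|(H^p-E)X\Psi\|^2\le\epsilon^2 .
\end{equation}
If the joint state converges only after an average over the positions of the marks, \eqref{transfer} holds after the same average.

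We need three more facts.
The first says that pure limits decouple from everything far away.

\begin{lemma}\label{lem:pure}
Let a sequence of unit vectors $\Psi$ converge around one or several marks to a pure state $\sigma$, and let $A$ be local.
(i) If the operators $O$ are uniformly bounded and their supports recede from the marks, then $\langle\Psi,(A-\sigma(A))O\Psi\rangle\to0$.
(ii) If unit vectors $\Psi'\perp\Psi$ also converge to $\sigma$, then $\langle\Psi,A\Psi'\rangle\to0$.
\end{lemma}

The second says that periodic ground states of the infinite chain can be closed into rings.
Let $A$ be local and Hermitian with $\|A\|\le1$, let $\bar A_N=N^{-1}\sum_j\theta^j(A)$ be its average on the ring, and put $\bar\rho=(\rho+\rho\circ\theta)/2$.
For $\lambda\ge0$, let $g_N$ be the lowest eigenvalue of
\begin{equation}\label{tilt}
H_N-Ne+\lambda\big(\bar A_N-\bar\rho(A)\big).
\end{equation}

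\begin{lemma}\label{lem:close}
(i) If $\rho$ is an extreme point of the set of $\theta^2$-invariant ground states, then $\liminf g_N\le0$ along even $N$.
(ii) If $\rho$ is a pure, translation-invariant ground state, then $\limsup g_N\le0$ along all $N$.
\end{lemma}

Finally, call a normalized common eigenvector of $H_N$ and of the translation \emph{stationary}.
Every eigenspace of $H_N$ has an orthonormal basis of such vectors.

\begin{lemma}\label{lem:limit}
Every local limit of stationary vectors with energies at most $Ne+C$, with $C$ fixed, is a translation-invariant ground state.
\end{lemma}

\subsection{Even rings}

We start with a bound that does not use the gap.
Along any sequence of lengths, choose stationary ground states and pass to a subsequence that converges to a ground state $\rho$.
Take two copies of the ring with one mark each, and let $p$ exchange them.
The rejoined system is a ring of $2N$ sites, so \eqref{transfer} gives $E_{2N}\le2E_N+\epsilon+o(1)$.
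Since $\epsilon$ is arbitrary, $F_{2N}\le2F_N+o(1)$.
The finite number $\liminf F_N$ is thus at most twice itself, that is,
\begin{equation}\label{lower}
\liminf_{N\to\infty}F_N\ge0 .
\end{equation}

Now let $\omega$ be a limit point of the ground states of the even rings.
It is translation invariant and inherits the inequality
\begin{equation}\label{gap}
\omega(A^\dagger\delta(A))\ge\gamma\big(\omega(A^\dagger A)-|\omega(A)|^2\big),
\end{equation}
so it is a pure ground state (Sec.~\ref{si:facts}).
Lemma~\ref{lem:close}(ii) with $\lambda=0$ gives $\limsup F_N\le0$.
Together with \eqref{lower}, this proves (a) for both parities.

Next, let $N$ be even and consider a unit vector whose component orthogonal to the ground state has norm $t$.
In this vector $H_N$ has expectation at least $E_N+\gamma t^2$, and $\bar A_N$ at least $\langle A\rangle_N-2t-2t^2$.
Minimizing over $t$, we find for $0<\lambda<\gamma/2$
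\begin{equation}\label{second}
g_N\ge F_N+\lambda\big(\langle A\rangle_N-\bar\rho(A)\big)-\frac{\lambda^2}{\gamma-2\lambda}.
\end{equation}
Take first $\rho=\omega$.
Lemma~\ref{lem:close}(ii), followed by $\lambda\to0$, yields $\limsup\langle A\rangle_N\le\omega(A)$.
The same holds for $-A$, so the whole even sequence converges to $\omega$.

Take then any $\rho$ as in Lemma~\ref{lem:close}(i).
Eq.~\eqref{second} gives $\omega(A)\le\bar\rho(A)$ for $A$ and for $-A$, hence $\bar\rho=\omega$.
Since $\omega$ is pure, $\rho=\omega$.
By the Krein--Milman theorem, $\omega$ is the only $\theta^2$-invariant ground state, and in particular the only translation-invariant one.

\subsection{Odd rings}

From now on the lengths have either parity.
By Lemma~\ref{lem:limit} and the uniqueness just proved, every sequence of stationary vectors with bounded excitation energy converges to $\omega$.
The gaps are bounded as well.
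Indeed, a unitary that cyclically permutes the eigenvectors of a one-site density matrix turns a ground state into an orthogonal vector and raises the energy by at most $2J$, so $\Delta_N\le2J$.

Let $N\to\infty$ and $M\ge N$.
Take a stationary vector $\psi$ of the ring $N$ with bounded excitation energy $E$, and a stationary ground state $\psi_M$ of the ring $M$.
Join the two rings with the operator $X$ that Lemma~\ref{lem:join} provides for $\omega$.
By (a), $E_{N+M}-E_N-E_M\to0$, so \eqref{transfer} gives
\begin{equation}\label{xi}
\xi=X(\psi\otimes\psi_M),\qquad \|\xi\|\to1,\qquad \|(H_{N+M}-E_{N+M}-E)\xi\|\le\epsilon+o(1).
\end{equation}
Hence $E$ is within $\epsilon+o(1)$ of $\Sigma_{N+M}$.

Apply this to two orthogonal stationary vectors with excitation energies $0$ and $\Delta_N$.
Their images are asymptotically orthonormal by Lemma~\ref{lem:pure}(ii), used with the pure state $\omega\otimes\omega$ and the operator $X^\dagger X$.
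The min-max principle then gives $\Delta_{N+M}\le\Delta_N+2\epsilon+o(1)$.
As $\epsilon$ and the sequence $M$ are arbitrary, we have for each fixed real $E$
\[
\sup_{N'\ge2N}\Delta_{N'}\le\Delta_N+o(1),\qquad
\sup_{N'\ge2N}\operatorname{dist}(E,\Sigma_{N'})\le\operatorname{dist}(E,\Sigma_N)+o(1).
\]
For both sequences the upper limit is therefore at most the lower limit.
The limit of $\Delta_N$ can be evaluated on even rings, and (b) follows.

To prove (c), take operators $O$ with $\|O\|\le1$ acting on arcs of $L$ sites, where $N-L\to\infty$.
Put the mark in the middle of the complementary arc.
The ground states converge to $\omega$, so we can choose $M\ge N$ so large that $\langle O\rangle_{N+M}-\omega(O)\to0$.
Let $\psi$ in \eqref{xi} be the ground state.
By (b), the component of $\xi$ orthogonal to the ground state of $H_{N+M}$ has norm at most $t+o(1)$, with $t=2\epsilon/\gamma$.
Hence
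\[
|\langle\xi,O\xi\rangle-\omega(O)|\le2t+2t^2+o(1).
\]
On the other hand $O$ eventually commutes with $X$, and Lemma~\ref{lem:pure}(i) gives
\[
\langle\xi,O\xi\rangle=\langle\psi\otimes\psi_M,\,X^\dagger X\,O\,\psi\otimes\psi_M\rangle=\langle O\rangle_N+o(1).
\]
Letting $\epsilon\to0$ completes the proof of Theorem~\ref{thm1}.\hfill$\square$

\section{An inverse-square chain}\label{sec:square}

We now drop \eqref{J}.
The ring Hamiltonian is again the one in eq.~\eqref{HN}, with ranges $r<N/2$.

\begin{theorem}\label{thm2}
There is a translation-invariant spin chain with $\|\varphi_r\|=O(r^{-2})$, in which all terms of range $r>2$ are two-site couplings, such that for all large $N$:
\begin{itemize}
\item[(a)] If $N$ is even, the ground state is the cluster state, $E_N=0$ and $\Delta_N=1$.
\item[(b)] If $N$ is odd, $E_N\le-1$ and $\Delta_N=0$. The ground space is spanned by product states, on which the cluster string order vanishes.
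\end{itemize}
\end{theorem}

The cluster state will compete with a magnetic sector selected by a conserved label, a device used in other constructions of size-dependent behavior~\cite{CPW,Bausch}.
The couplings reward spins at distance about $N/3$ for being out of step with the N\'eel pattern.
An odd ring can satisfy all these pairs, while an even ring cannot.

\subsection{The Model}

Set $\eta=1/200$ and $\Lambda=8/\eta$, and fix an integer $n$ with $(1+\eta)^n\ge130/\eta$.
Each site carries a spin-$\frac12$ and a label in $\{0,\dots,n\}$.
Let $P_j$ project on the label $0$, let $Q_j^\nu$ project on the label $\nu\ge1$, and put $Q_j=1-P_j$.
With $\mu_j^\nu=Q_j^\nu\sigma_j^x$ we define
\[
D_\nu(s)=\frac12\sum_j\big|\mu_j^\nu-(-1)^s\mu_{j+s}^\nu\big|,\qquad
B_\nu(s)=\sum_j\big(Q_j^\nu-Q_j^\nu Q_{j+s}^\nu\big),\qquad N_\nu=\sum_jQ_j^\nu .
\]
Divide the positive integers into bands $(1+\eta)^k\le r<(1+\eta)^{k+1}$, and assign to the $k$-th band the label $\nu\in\{1,\dots,n\}$ with $\nu\equiv k\pmod n$.
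For $r$ in a band with label $\nu$, set
\begin{equation}\label{Tr}
T_r=4D_\nu(r)-3D_\nu(2r)+2D_\nu(3r)-D_\nu(4r)+B_\nu(2r)+\tfrac13B_\nu(\lceil 5r/2\rceil)+\tfrac23B_\nu(3r).
\end{equation}
The Hamiltonian is $H=H^{\rm cl}+H^{\rm w}+H^{Q}+\Lambda H^{\rm m}$, where
\begin{align*}
H^{\rm cl}&=\frac12\sum_jP_{j-1}P_jP_{j+1}\big(1+\sigma^y_{j-1}\sigma_j^z\sigma^y_{j+1}\big),
&H^{\rm w}&=\Lambda\sum_j(P_jQ_{j+1}+Q_jP_{j+1}),\\
H^{Q}&=\sum_{s\ge1}\frac1{s^2}\sum_j(Q_j-Q_jQ_{j+s}),
&H^{\rm m}&=\frac\eta3\sum_{\nu=1}^nD_\nu(1)+\sum_{r\ge1}\frac{T_r}{r^2}.
\end{align*}
The one-site terms of $B_\nu$ and $H^Q$ have summable coefficients and form $\varphi_0$.
Each summand of $D_\nu(s)$, and each product of projectors at distance $s$, is a two-site term of range $s$.
A given range $s$ arises from at most five values of $r$, all at least $s/4$, so $\|\varphi_s\|=O(s^{-2})$.
Like the Cluster-Ising chain~\cite{Smacchia,MFKG}, $H$ commutes with $\Pi^z=\prod_j\sigma_j^z$ and with complex conjugation.

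On a ring, the rule \eqref{HN} removes $D_\nu(s)$ and replaces $B_\nu(s)$ by $N_\nu$ whenever $s\ge N/2$, and it acts on $H^Q$ in the same way.
We write $\tilde T_r$ for the resulting version of \eqref{Tr}.
The first three parts of $H$ are non-negative.
If no label is $0$, then $H^Q=N\sum_{s\ge N/2}s^{-2}$, which lies between $1$ and $3$ for large $N$.

All the $\mu_j^\nu$ are conserved, so we treat them as numbers.
Fix $\nu$, drop it from $D$ and $B$, and put $w_j=(-1)^j\mu_j^\nu$ for $j\in\mathbb Z$.
This sequence is periodic for even $N$ and antiperiodic for odd $N$.
In both cases $D(s)=\frac12\sum_{j=1}^N|w_j-w_{j+s}|$, and $G(s)=D(s)-B(s)$ counts the $j$ with $w_jw_{j+s}=-1$.
We have
\begin{gather}
D(s+s')\le D(s)+D(s'),\label{tri}\\
4D(r)-3D(2r)+2D(3r)-D(4r)\ge0,\label{penta}\\
3G(2r)\le2N_\nu+G(6r).\label{three}
\end{gather}
The first is the triangle inequality.

The second is the pentagonal inequality~\cite{DL}.
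To check it, give the points $j+ir$, $i=0,\dots,4$, the signs $b_i=(-1)^i$.
If a subset of them has total sign $b$, the sum of $b_ib_{i'}$ over the pairs that it separates is $b(1-b)\le0$.
Averaging over the two subsets $\{w>0\}$ and $\{w\ge0\}$ and summing over $j$ gives \eqref{penta}.

For the third, take four points with spacing $2r$ and values $u_0,\dots,u_3$.
The number of consecutive pairs with product $-1$ is at most $|u_1|+|u_2|$, unless it is three, in which case $u_0u_3=-1$.
Summing over $j$ gives \eqref{three}.

We can now bound $\tilde T_r$ for either parity.
If $N>6r$, then $\tilde T_r\ge0$ by \eqref{penta}, since removing $-D(4r)$ can only increase it.
If $N\le4r$, only non-negative terms are left.
If $4r<N\le6r$, eq.~\eqref{tri} gives
\begin{equation}\label{window}
\tilde T_r\ge-G(2r)+\tfrac23N_\nu ,
\end{equation}
with a further $\frac13N_\nu$ on the right when $N\le5r$.
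Since $G\le N_\nu$, we conclude that $\tilde T_r$ can be negative only for $N/6\le r<N/5$.

\subsection{Even rings}

For even $N$ and $N/6\le r<N/5$, periodicity and \eqref{tri} give
\[
G(6r)=G(6r-N)\le(6r-N)D(1)\le rD(1).
\]
Eqs.~\eqref{three} and \eqref{window} then imply $\tilde T_r\ge-rD_\nu(1)/3$.
The values of $r$ in this window that share a label lie in a single band.
The sum of $1/r$ over the $k$-th band tends to $\log(1+\eta)<\eta$ as $k\to\infty$.
For large $N$ the first term of $H^{\rm m}$ therefore compensates all negative contributions, and $H^{\rm m}\ge0$.

It follows that the energy is at least $1$ if no label is $0$, because of $H^Q$.
It is at least $2\Lambda$ if some but not all labels are $0$, because of $H^{\rm w}$.
If all labels are $0$, only $H^{\rm cl}$ remains.
Its terms are commuting projectors with independent eigenvalues, so it has gap $1$ above the cluster state.
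In this state the string operator $\sigma_1^y\sigma_2^x\sigma_3^z\cdots\sigma_l^z\sigma_{l+1}^x\sigma_{l+2}^y$ has expectation $\pm1$.
This proves (a).

\subsection{Odd rings}

Choose $k$ with $(1+\eta)^{k-1}<N/6\le(1+\eta)^k$.
Give all sites the label $\nu$ of the $k$-th band, and set $w_j=(-1)^{\lfloor3j/N\rfloor}$.
This is antiperiodic, as required, and has three equally spaced domain walls up to rounding.
All terms with other labels vanish, $B(s)=0$, and counting the pairs that enclose exactly one wall gives
\[
D(s)=3s\quad(s\le N/3),\qquad D(s)=2N-3s\quad(N/3\le s<N/2).
\]
For large $N$, the contributions to $H^{\rm m}$ are as follows.
\begin{itemize}
\item The first term equals $\eta$.
\item In the earlier bands with label $\nu$ we have $4r\le N/3$, so $\tilde T_r=3r(4-6+6-4)=0$.
\item In the $k$-th band $N/6\le r<(1+\eta)^2N/6$, so
\[
\tilde T_r=12r-3(2N-6r)+\tfrac23N<30r-\frac{32\,r}{(1+\eta)^2}<-1.68\,r .
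\]
This band contributes at most $-1.6\,\eta$.
\item In the later bands with label $\nu$ we have $r\ge(1+\eta)^nN/6>N/2$, so $\tilde T_r=2N$.
They contribute at most $13(1+\eta)^{-n}\le\eta/10$.
\end{itemize}
Hence $H^{\rm m}\le-\eta/2$ in this configuration, and $E_N\le3-\Lambda\eta/2=-1$.

In every configuration, \eqref{window} gives $H^{\rm m}\ge-\frac N3\sum_{N/6\le r<N/5}r^{-2}\ge-1$ for large $N$.
The energy is thus at least $\Lambda$ if some but not all labels are $0$, and at least $0$ if all are.
So no ground state contains the label $0$.
In the remaining sector $H$ is diagonal in the labels and in the $\sigma^x_j$, and the ground space is spanned by their joint eigenvectors.
The symmetry $\Pi^z$ maps each of these to an orthogonal one, so $\Delta_N=0$.
The string operator reverses some of the $\sigma_j^x$ and has zero expectation in each of them.
This proves (b).\hfill$\square$

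\section{Conclusions}

We have proved the conjecture of Ref.~\cite{MFKG} for translation-invariant spin chains with a finite first moment, and disproved it for inverse-square interactions.
In the second case the energy density is $e=0$, and all three statements of Theorem~\ref{thm1} fail.

The proof of Theorem~\ref{thm1} uses no symmetry and no topological index.
What protects a phase from FBCs is that its unfrustrated ground state is unique and gapped.
Conversely, if the gap closes on odd rings, then it must also close along some sequence of even rings, as it does through the degeneracy of the two N\'eel states.
Uniqueness cannot be dropped: a cluster chain placed next to a decoupled Ising antiferromagnet keeps the frustration of the latter.

The theorem covers the cluster phase and the AKLT chain of Ref.~\cite{MFKG}, and it transfers any proof of a gap from even to odd rings.
For example, Ref.~\cite{OpenAI} shows that the spin-$1$ Heisenberg antiferromagnet has a unique, uniformly gapped ground state on all large even rings.
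Given that result, its odd rings have the same limiting gap, spectrum and string correlations.

Our argument gives no rate of convergence.
It is also restricted to spins, so interacting fermion chains in the Kitaev phase are not covered.

\appendix
\section*{\Large Supplementary Information}

Here we recall the standard results that we use, and prove eq.~\eqref{transfer} and the four lemmas.
Condition \eqref{J} is assumed throughout, and rings include all ranges $r<N$.

\section{Preliminaries}\label{si:facts}

Let $H_L^{\rm o}$ be the Hamiltonian of an open chain of $L$ sites and $E^{\rm o}_L$ its lowest eigenvalue.
The terms crossing a bond have total norm at most $J$.
Hence $E_L^{\rm o}+J$ is subadditive, $E_L^{\rm o}-J$ is superadditive, and $|E_L-E_L^{\rm o}|\le J$.
By Fekete's lemma $e$ exists, $|E_L^{\rm o}-Le|\le J$ and $|F_L|\le2J$.

We use the following known results.
\begin{enumerate}
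\item Since the surface energies are bounded, the closure of $i\delta$ generates the dynamics, and local operators form a core~\cite[Thm.~6.2.6]{BR}. The same holds on each half chain.
\item In the GNS representation $(\mathcal H,\pi,\Omega)$ of a ground state, the dynamics is implemented by an operator $H\ge0$ with $H\Omega=0$ and $e^{itH}\in\pi(\A)''$. The ground states form a weak$^*$-closed face of the state space~\cite[Prop.~5.3.19, Thm.~5.3.37]{BR}. By item 1, the vectors $\pi(A)\Omega$ with $A$ local form a core for $H$.
\item (Borchers--Arveson.) Let $K$ be self-adjoint and bounded below, and let conjugation by $e^{itK}$ preserve a von Neumann algebra $\M$. Then the same automorphisms of $\M$ are implemented by a unitary group in $\M$ with non-negative generator~\cite[Thm.~3.2.46]{BR}.
\item (Effros--Lance, Connes.) If $\M$ is a hyperfinite factor on a separable Hilbert space, the map $a\otimes b\mapsto ab$ extends to an isomorphism of the minimal $C^*$-tensor product $\M\otimes_{\min}\M'$ onto the $C^*$-algebra generated by $\M$ and $\M'$~\cite{EL,Connes}.
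\item (Mean ergodic theorem.) If $\rho$ is extremal among the $\theta^2$-invariant states, the averages of $\pi(\theta^{j}(A))\Omega$ over the even sites of a long interval converge in norm to $\rho(A)\Omega$~\cite[Thm.~4.3.17]{BR}. By invariance, the convergence is uniform in the position of the interval.
\end{enumerate}

Inequality \eqref{gap} implies $\ker H=\mathbb C\Omega$.
Any $T\in\pi(\A)'$ commutes with $H$ by item 2, so $T\Omega\in\mathbb C\Omega$ and $T$ is a scalar.
A state that obeys \eqref{gap} is therefore pure.

\section{Cutting and rejoining}

\subsection{Proof of Lemma~\ref{lem:join}}

Let $H^{(k)}$ be the GNS Hamiltonian of $\rho^{\otimes k}$; we suppress $\pi$.
For local $X$ we have $(H^{(k)}+V_p)X\Omega^{\otimes k}=Y\Omega^{\otimes k}$.
The vectors $X\Omega^{\otimes k}$ form a core, so the lemma is equivalent to
\begin{equation}\label{zero}
0\in\operatorname{spec}\big(H^{(k)}+V_p\big).
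\end{equation}

\emph{Pure states.}
Let $\M_-$ and $\M_+$ be the von Neumann algebras of the two half chains in the representation of a pure $\rho$.
They are hyperfinite, they commute, and together they generate all bounded operators.
In particular they are factors.

The operator $K=H-W$ is bounded below.
It implements the product of the two half-chain dynamics, because the two generators agree on the core of local operators.
By item 3 there are operators $H_\pm\ge0$, affiliated with $\M_\pm$, that implement the same dynamics on $\M_\pm$.
They commute with $K$ and with each other.
The unitary group $e^{itK}e^{-itH_-}e^{-itH_+}$ commutes with both factors, so it is scalar.
Hence
\[
H=H_-+H_++c+W
\]
for a real constant $c$.

Let $\mathfrak B$ be the $C^*$-algebra generated on $\mathcal H^{\otimes k}$ by the $2k$ factors $\M^i_\pm$.
By item 4 and the inclusion $\M_+\subset\M_-'$, it is isomorphic to their minimal tensor product.
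It therefore has an automorphism $\beta$ that fixes each $\M_-^i$ and sends $\M_+^i$ to $\M_+^{p(i)}$ in the natural way.
In particular $\beta(W^{ii})=W^{i\,p(i)}$.

For large real $z$, consider
\[
R=\Big(z+kc+\sum_i(H_-^i+H_+^i)\Big)^{-1}.
\]
This is a continuous function of the $H_\pm^i$ that vanishes at infinity, so it is a norm limit of sums of products of functions of a single $H_\pm^i$.
Thus $R\in\mathfrak B$, and $\beta(R)=R$ because the function is symmetric.
Expanding in powers of $R\sum_iW^{ii}$, we obtain
\[
\beta\big((z+H^{(k)})^{-1}\big)=(z+H^{(k)}+V_p)^{-1}.
\]
Automorphisms preserve spectra and $H^{(k)}\Omega^{\otimes k}=0$, so \eqref{zero} holds.

\emph{Mixed states.}
By item 2 and Choquet's theorem, $\rho$ is the barycenter of a probability measure $m$ carried by pure ground states.
Choose a pure ground state $\sigma_0$ in the support of $m$, and let $X$ and $Y$ be given by the lemma for $\sigma_0$ and $\epsilon$.
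The condition
\begin{equation}\label{open}
\sigma^{\otimes k}(Y^\dagger Y)<\epsilon^2\,\sigma^{\otimes k}(X^\dagger X)
\end{equation}
is weak$^*$-open in $\sigma$, so it holds on a closed convex neighborhood $U$ of $\sigma_0$.

Let $\sigma$ be the barycenter of $m$ conditioned on $U$.
Then $\sigma\in U$ and $\sigma\le\rho/m(U)$.
Hence $\sigma$ is the state of a vector $T\Omega$ with $T\in\pi(\A)'$, and $T$ commutes with $H$.
The vector $\xi=X(T\Omega)^{\otimes k}$ satisfies $(H^{(k)}+V_p)\xi=Y(T\Omega)^{\otimes k}$.
By \eqref{open}, $\|(H^{(k)}+V_p)\xi\|<\epsilon\|\xi\|$.
Since $\epsilon$ is arbitrary, \eqref{zero} follows.\hfill$\square$

\subsection{Proof of eq.~\eqref{transfer}}\label{si:transfer}

We have $(H^p-E)X\Psi=Z\Psi$, with $Z=[H,X]+(H^p-H)X$.
Terms that cross no mark are the same in $H$ and $H^p$.
Hence $Z$ involves only terms that cross a mark or meet the support of $X$.

Let $Y_\ell$ be the local operator obtained from $Y$ by keeping only the interaction terms of range at most $\ell$.
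Once the rings are long enough and the marks far enough apart, the terms of range at most $\ell$ in $Z$ add up to $Y_\ell$ placed at the marks.
The others have total norm at most $C_X\sum_{r>\ell}(r+1)\|\varphi_r\|$, with $C_X$ independent of the geometry.
The expectations of $X^\dagger X$ and $Y_\ell^\dagger Y_\ell$ converge to their values in $\rho^{\otimes k}$, and letting $\ell\to\infty$ gives \eqref{transfer}.
The error bound is uniform in the positions of the marks, so the averaged version follows too.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:pure}}

For (i) we may assume $0\le O\le1$ by linearity.
Each local $A$ eventually commutes with $O$.
Every limit point of the functionals $A\mapsto\langle\Psi,AO\Psi\rangle$ is therefore positive and dominated by $\sigma$.
By purity it is a multiple of $\sigma$, and the multiple is the limit of $\langle\Psi,O\Psi\rangle$.

For (ii), the average of the two states $(\Psi\pm z\Psi')/\sqrt2$, with $|z|=1$, converges to $\sigma$.
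By purity each of them does.
Taking $z=1$ and $z=i$ shows that the cross terms vanish.\hfill$\square$

\section{Closing a ground state into rings}

\subsection{Proof of Lemma~\ref{lem:close}}

Work in the GNS representation of $\rho$.
Mark the bonds to the right of sites $x_0<x_1<\dots<x_k$, and put $M_i=x_i-x_{i-1}$ and $L=x_k-x_0$.
Take $p(i)=i-1$ for $i\ge1$, and $p(0)=k$.
The rejoined system consists of $k$ rings of lengths $M_i$ and of an infinite chain from which a segment of $L$ sites has been removed.

Write $H=H_L^{\rm o}+W_\partial+H_{\rm out}$, where $W_\partial$ collects the terms that meet both the segment and its complement.
Then $\|W_\partial\|\le2J$, and $H_{\rm out}$ commutes with all operators on the segment.
Since $H\ge0$,
\[
H_{\rm out}\ge-E_L^{\rm o}-2J\ge-Le-3J .
\]
The operator $H^p$ is the sum of the $k$ ring Hamiltonians, of $H_{\rm out}$, and of the terms across the new bond of the infinite chain.
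The last have norm at most $J$, so
\begin{equation}\label{rings}
\sum_{i=1}^k(H_{M_i}-M_ie)\le H^p+4J .
\end{equation}
Let $X$ be given by Lemma~\ref{lem:join} for $k+1$ copies and $\epsilon=1$, and put $\xi=X\Omega$.

To prove (i), suppose that $g_M\ge\kappa>0$ for all large even $M$.
Choose the $x_i$ independently and uniformly among the even sites of $[2i\ell,(2i+1)\ell]$.
All $M_i$ are then even and at least $\ell$.
By item 2, $\rho$ is extremal among all $\theta^2$-invariant states.
Applying item 5 to one mark at a time, we see that the averaged joint state at the marks converges to $\rho^{\otimes(k+1)}$ as $\ell\to\infty$.
So \eqref{transfer} holds on average, with $E=0$.

On the $i$-th ring, $\bar A_{M_i}$ differs by $O(1/\ell)$ from the average of $\theta^j(A)$ over the corresponding arc of the original chain.
Its commutator with $X$ is also $O(1/\ell)$.
Item 5, applied to $A$ and $\theta(A)$, gives $\|(\bar A_{M_i}-\bar\rho(A))\xi\|\to0$, uniformly in the positions.
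Summing the operators \eqref{tilt} over the $k$ rings and using \eqref{rings}, we get
\[
k\kappa\|\xi\|^2\le\|\xi\|\,\|H^p\xi\|+4J\|\xi\|^2+o(1).
\]
Averaging and letting $\ell\to\infty$ gives $k\kappa\le1+4J$, which is false for large $k$.

To prove (ii), suppose that $g_M\ge\kappa>0$ along a sequence $M\to\infty$ of any parity, and take $x_i=iM$.
The state at each mark is $\rho$, which is pure.
By Lemma~\ref{lem:pure}(i), the joint state converges to $\rho^{\otimes(k+1)}$ without any averaging.
The same estimates give $k\kappa\le1+4J$ again.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:limit}}

This is a form of the minimum energy principle of Ref.~\cite{BKR}.
Let $\rho$ be the limit of stationary vectors $\psi$ with energies $E\le Ne+C$; it is translation invariant.
For local $A$ with $\|A\|\le1$, the number
\[
c=\rho(A^\dagger\delta(A))=\lim\langle A\psi,(H_N-E)A\psi\rangle
\]
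is real.
Suppose that $c<0$.
The channel with Kraus operators $sA$ and $(1-s^2A^\dagger A)^{1/2}$ changes the energy of $\psi$ by $s^2c+O(s^4)+o(1)$.
Fix $s$ so small that this is below $s^2c/2$ for large $N$.

Apply $m$ translates of the channel at large mutual distances.
The energy changes add up, except for the terms that meet two of the supports.
By \eqref{J}, these have total norm below $1$ if the distances are large enough.
The resulting state has energy at most $Ne+C+ms^2c/2+O(1)$, where the last term does not depend on $m$.
For large $m$ this contradicts $E_N\ge Ne-2J$.\hfill$\square$

\begin{thebibliography}{99}\small
\bibitem{Dong} J.-J. Dong, P. Li and Q.-H. Chen, The a-cycle problem for transverse Ising ring, J. Stat. Mech. (2016) 113102.
\bibitem{GRF} S. M. Giampaolo, F. B. Ramos and F. Franchini, The frustration of being odd: universal area law violation in local systems, arXiv:1807.07055.
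\bibitem{Odd} V. Mari\'c, S. M. Giampaolo, D. Kui\'c and F. Franchini, The frustration of being odd: how boundary conditions can destroy local order, arXiv:1908.10876.
\bibitem{Review} A. G. Catalano, G. Torre, S. M. Giampaolo and F. Franchini, Topological frustration and quantum resources, arXiv:2602.04960.
\bibitem{MFKG} V. Mari\'c, F. Franchini, D. Kui\'c and S. M. Giampaolo, Resilience of the topological phases to frustration, arXiv:2006.09397.
\bibitem{AKLT} I. Affleck, T. Kennedy, E. H. Lieb and H. Tasaki, Commun. Math. Phys. 115, 477 (1988).
\bibitem{FNW} M. Fannes, B. Nachtergaele and R. F. Werner, Commun. Math. Phys. 144, 443 (1992).
\bibitem{RMS} M. \'A. Rozm\'an, A. Moln\'ar and N. Schuch, Lower bounds on spectral gaps of parent Hamiltonians via tensor networks, arXiv:2607.19078.
\bibitem{Yarotsky} D. A. Yarotsky, Commun. Math. Phys. 261, 799 (2006).
\bibitem{OpenAI} OpenAI, The periodic spin-one Haldane gap, preprint (2026), github.com/openai/math.
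\bibitem{Grover} T. Grover, Extensions of the Haldane gap proof: higher dimensions, near degeneracy, fermions and tensor-network states, arXiv:2611.07400.
\bibitem{Tasaki} H. Tasaki, On the uniqueness of translation-invariant ground states of the $S=1$ Heisenberg and $J$--$D$ antiferromagnetic chains, arXiv:2610.34330.
\bibitem{Matsui} T. Matsui, Boundedness of entanglement entropy, and split property of quantum spin chains, arXiv:1109.5778.
\bibitem{DFC} W. De Roeck, M. Fraas and B. de O. Carvalho, Pure gapped ground states of spin chains are short-range entangled, arXiv:2511.14699.
\bibitem{KS} T. Kuwahara and K. Saito, Nat. Commun. 11, 4478 (2020).
\bibitem{Local} Local determination of low-energy states and gap stability in quantum spin chains, arXiv:2612.37712.
\bibitem{CC} P. Calabrese and J. Cardy, J. Stat. Mech. (2004) P06002.
\bibitem{SW} V. B. Scholz and R. F. Werner, Tsirelson's problem, arXiv:0812.4305.
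\bibitem{CPW} T. S. Cubitt, D. Perez-Garcia and M. M. Wolf, Nature 528, 207 (2015).
\bibitem{Bausch} J. Bausch, T. S. Cubitt, A. Lucia, D. Perez-Garcia and M. M. Wolf, Proc. Natl. Acad. Sci. USA 115, 19 (2018).
\bibitem{Smacchia} P. Smacchia \emph{et al.}, Phys. Rev. A 84, 022304 (2011).
\bibitem{DL} M. M. Deza and M. Laurent, \emph{Geometry of Cuts and Metrics} (Springer, 1997).
\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics}, Vols.~1 and 2, 2nd ed. (Springer, 1987 and 1997).
\bibitem{EL} E. G. Effros and E. C. Lance, Tensor products of operator algebras, Adv. Math. 25, 1 (1977).
\bibitem{Connes} A. Connes, Classification of injective factors, Ann. Math. 104, 73 (1976).
\bibitem{BKR} O. Bratteli, A. Kishimoto and D. W. Robinson, Commun. Math. Phys. 64, 41 (1978).
\end{thebibliography}

\end{document}
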